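\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\def\K{\mathcal K}
\def\e{\epsilon}
\def\p{\partial}

\begin{document}
\title{The Converse of Boundary Regularity for Conformally Compact Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boundary regularity theorems for conformally compact Einstein metrics assume that the conformal infinity is regular. We prove, in every dimension $n+1\geq4$, that this regularity is forced by the non-local term of the Fefferman--Graham expansion. If the conformal infinity is only $C^s$ with $s>n/2$, the non-local term still exists as a distribution $T$, and $T\in C^{\sigma-n}$ implies that the conformal infinity is $C^\sigma$. In even dimensions, $T=0$ implies that there is a real analytic compactification. In dimension $4$ we also treat all combinations of $T$ with the Cotton tensor except the two self-dual ones. The results are local.
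\end{abstract}

\section{Introduction}

Fefferman and Graham \cite{FG85} attached to a conformal $n$-manifold a formal Einstein metric in dimension $n+1$. Their expansion has two free coefficients. One is the boundary metric. The other is a non-local term, which in the AdS/CFT correspondence is the stress tensor of the boundary theory. They are the Dirichlet and Neumann data of the Einstein equation at infinity.

Let $M$ be the interior of a smooth $(n+1)$-manifold $\overline M$ with boundary, where $n\geq3$, and let $\rho$ be a smooth defining function. Let $g^+$ be a smooth metric on $M$ with
\begin{equation}\label{ein}
Ric_{g^+}=-ng^+ .
\end{equation}
We assume throughout that $g=\rho^2g^+$ extends to a $C^{1,\alpha}$ metric on $\overline M$ for some $\alpha\in(0,1)$. The conformal class of $g|_{\p M}$ is the conformal infinity. We do not assume that $\overline M$ is compact. If the conformal infinity contains a smooth metric $h$, then
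\begin{equation}\label{FG}
g^+=r^{-2}(dr^2+g_r),\qquad
g_r=h+r^2g^{(2)}+\cdots+r^n\log r\;k^{(n)}+r^ng^{(n)}+\cdots .
\end{equation}
The terms before $g^{(n)}$ involve only even powers of $r$ and are locally determined by $h$, and $k^{(n)}=0$ for odd $n$. The non-local term is $g^{(n)}$. Together with $h$ it determines $g^+$ near the boundary \cite{Bi08}.

Much is known about the Dirichlet problem. For existence see \cite{GL,An08,GS} and the recent work \cite{Lo,MWYZ} on positive conformal classes on $S^3$. For compactness see \cite{CG18,CG25}. Boundary regularity was studied by Anderson \cite{An03,An08} in dimension $4$. Chru\'sciel, Delay, Lee and Skinner \cite{CDLS} proved \eqref{FG} for $C^2$ compactifications with smooth $h$, and Biquard and Herzlich \cite{BH} localized this result. Helliwell \cite{He} obtained finite regularity in even dimensions, starting from a $C^{n,\alpha}$ compactification. In dimension $4$, Jin \cite{Jin} reduced this assumption to $C^2$ with H\"older continuous scalar curvature, so that nothing has to be assumed about the non-local term.

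All these regularity theorems take the regularity of $h$ as given. In many problems, however, $h$ is an unknown and the condition is imposed on $g^{(n)}$. Critical points of the renormalized volume in dimension $4$ satisfy $g^{(3)}=0$ \cite{An01}, and are the even metrics of \cite{GMT}. Neumann and mixed conditions arise when the boundary metric is dynamical \cite{CM,dH}. These are free boundary problems, and they lead to the converse question: \emph{does regularity of the non-local term force regularity of the conformal infinity?} The closest work we know is that of Graham \cite{Gr} and Wang \cite{Wa}, who studied the linearized Dirichlet-to-Neumann map at hyperbolic space and at smooth even-dimensional metrics. We answer the nonlinear question in all dimensions. We do so at a level of regularity where $g^{(n)}$ has no classical meaning.

Regularity statements need a choice of gauge. A \emph{normalized chart} on $U\subset\p M$ consists of a metric $h=e^{2\omega}g|_{\p M}$ with $\omega\in C^{1,\alpha}$ and constant scalar curvature, together with $h$-harmonic coordinates $x^1,\dots,x^n$. \emph{Adapted coordinates} are functions $y=e^{-t}$ and $x^i$ on a one-sided neighbourhood of a point of $U$ such that
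\begin{equation}\label{adapted}
\Delta_{g^+}t=n,\qquad \Delta_{g^+}x^i=0,
\end{equation}
and such that $y/\rho$ and $x^i$ extend continuously to the boundary as $e^\omega$ and the given coordinates. Both always exist locally. The equation for $t$ is taken from \cite{FG02}. Let $W$ be the Weyl tensor of $g^+$, with $W(X,Y,X,Y)=K(X,Y)+1$ for orthonormal $X,Y$, and set
\begin{equation}\label{E}
E^{ij}=y^{-2}\,W(\nabla t,\nabla x^i,\nabla t,\nabla x^j).
\end{equation}
As in \cite{AD}, we read off the non-local term from this electric part of $W$. We write $C_*^\sigma$, $\sigma\in\mathbb R$, for the local H\"older--Zygmund spaces. For positive non-integer $\sigma$ these are the usual H\"older spaces.

\begin{theo}\label{main}
Let $g^+$ be as above, and let $(h,x)$ be a normalized chart on $U$. Suppose that $h_{ij}\in C_*^s(U)$ for some $s>n/2$.
\begin{itemize}
\item[(a)] In the sense of distributions in $x$, as $y\to0$,
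$$E(\cdot,y)=\sum_{j\leq n}\sum_{l\le l_0} y^j(\log y)^lE_{jl}+o(y^n).$$
The distribution $T=-\frac{2}{n(n-2)}E_{n0}$ does not depend on the adapted coordinates. If \eqref{FG} holds, then $T=g^{(n)}$, with indices raised, for odd $n$. For even $n$ the two differ by a term locally determined by $h$.
\item[(b)] If $\sigma>n/2$ and $T\in C_*^{\sigma-n}(U)$, then $h\in C_*^\sigma(U)$.
\item[(c)] If $\sigma>n/2$ and $h\in C_*^\sigma(U)$, then $T\in C_*^{\sigma-n}(U)$ for odd $n$, and $T\in C_*^{\sigma-n-\e}(U)$ for every $\e>0$ for even $n$.
\end{itemize}
In particular $T$ and $h$ have the same singular support.
\end{theo}

\begin{theo}\label{analytic}
In Theorem \ref{main} let $n$ be odd. If $T$ is smooth, then $y^2g^+$ is smooth up to the boundary in adapted coordinates. If $T=0$, then $g^+$ has a real analytic compactification near every point of $U$.
\end{theo}

\begin{theo}\label{mixed}
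In Theorem \ref{main} let $n=3$. Let $Y$ be the Cotton--York tensor of $h$, and let $\tau\in\mathbb R\setminus\{1,-1\}$. If $\sigma>3/2$ and $3T+2\tau Y\in C_*^{\sigma-3}(U)$, then $h\in C_*^\sigma(U)$.
\end{theo}

\begin{rema}\rm
In dimension $4$ the hypothesis $s>3/2$ holds for every $C^2$ compactification, and more generally whenever $\alpha>1/2$.

The even Fefferman--Graham series of an analytic metric converges \cite{FG12,Ki}. Hence, for odd $n$, a $C^s$ conformal structure with $s>n/2$ locally bounds an Einstein metric with $T=0$ if and only if it is analytic in suitable coordinates. In contrast, every smooth conformal structure bounds some Einstein metric on a collar \cite{GS}.

If $T-\kappa\,Ric_h$ is smooth for a constant $\kappa$, then $h$ is smooth. Indeed $h\in C_*^s$ gives $T\in C_*^{s-2}$, and then $h\in C_*^{s+n-2}$ by (b).

The excluded conditions $3T=\pm2Y$ are those satisfied by self-dual and anti-self-dual Einstein metrics, for which see \cite{Bi02}. The relevant symbol degenerates there, and we make no claim about them. The exponent $n/2$ is where the quadratic terms of the equation stop having an expansion to order $n$. We expect it to be optimal in (a), but we do not prove this.
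\end{rema}

The paper is organized as follows. In Section 2 we construct adapted coordinates, in which the Einstein equation becomes a triangular system of Bessel type. In Section 3 we find the Dirichlet data of this system. In Section 4 we solve it one dyadic frequency at a time and show that $T$ is an elliptic operator of order $n$ applied to $h$, up to a more regular error. The idea of paralinearizing a Dirichlet-to-Neumann map comes from the theory of water waves \cite{AM}.

\section{Preliminaries}

Greek indices $\beta,\gamma,\eta$ run from $0$ to $n$ and Roman tensor indices from $1$ to $n$. The operators $\Delta,\nabla$ belong to $g^+$, and $D=y\p_y$. An estimate containing $\e$ is asserted for every small $\e>0$, with a constant depending on $\e$.

\subsection{Adapted Coordinates}

The scalar curvature of a $C^{1,\alpha}$ metric is the divergence of a $C^\alpha$ field plus a $C^\alpha$ function. So the linear equation for a scalar-flat conformal factor has a positive $C^{1,\alpha}$ solution on a small ball, and the resulting metric has $C^{2,\alpha}$ harmonic coordinates. Thus normalized charts exist. By Schauder theory neither step lowers the H\"older regularity of the metric; compare \cite{DK}.

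Given adapted coordinates, put $z^0=y$, $z^i=x^i$, $\bar g=y^2g^+$ and $G^{\beta\gamma}=\bar g(dz^\beta,dz^\gamma)$. We write
$$G^{00}=1+a,\qquad G^{0i}=b^i,\qquad G^{ij}=c^{ij}.$$

\begin{lemm}\label{coord}
Adapted coordinates exist near every point of $U$, and they form a $C^1$ chart up to the boundary. In this chart $G$ is $C^{1,\alpha-\e}$ up to $y=0$, where $a=0$, $b=0$ and $c^{ij}=h^{ij}$. Moreover
\begin{equation}\label{int}
|\p_z^mG|\leq Cy^{1+\alpha-m-\e}\qquad(m\geq2).
\end{equation}
Two choices satisfy $|t'-t|+|x'-x|=O(y^{n-\e})$, and the same bound holds for the $g^+$-gradients of these differences.
\end{lemm}

\begin{proof}
Unit balls of $g^+$ approaching a boundary point converge in $C^1$ to a ball of constant curvature $-|d\rho|_g^2$. Equation \eqref{ein} passes to the limit, so $|d\rho|_g=1$ on $\p M$. We use
$$\Delta f=\rho^2\Delta_gf-(n-1)\rho\langle d\rho,df\rangle_g .$$
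It gives $\Delta(-\log\rho)=n+\rho\phi$ with $\phi\in C^\alpha$.

Boundary jets have extensions by mollification that are smooth in the interior \cite{AC}. Choose such an extension $F\in C^{1,\alpha}$ with $F=\omega$ and $\langle d\rho,dF\rangle=-\phi/(n-1)$ on the boundary, and $|\p^mF|\leq C\rho^{1+\alpha-m}$ for $m\ge2$. Then $t_0=-\log\rho-F$ satisfies $\Delta t_0=n+O(\rho^{1+\alpha})$.

Similarly, extend $x^i$ to $x_0^i\in C^{2,\alpha}$ with zero normal derivative. Then $\rho^{-2}\Delta x^i_0\in C^\alpha$. Changing the second normal derivative by $f$ changes the boundary value of this function by $(2-n)f$. So we can arrange $\Delta x_0^i=O(\rho^{2+\alpha})$.

For $0<\nu<n$ we have $\Delta\rho^\nu\leq-c_\nu\rho^\nu$ near the boundary. Using these barriers and an exhaustion, we solve \eqref{adapted} with
$$t-t_0=O(\rho^{1+\alpha}),\qquad x-x_0=O(\rho^{2+\alpha}).$$
Interior estimates give the same bounds for the $g^+$-gradients. The map $z_0=(e^{-t_0},x_0)$ is a $C^{2,\alpha}$ chart. Hence $z$ is a $C^1$ chart, and $G$ differs by $O(y^{1+\alpha})$ from a $C^{1,\alpha}$ function of $z$ with the stated boundary values.

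On balls of a fixed small radius, $g^+$ is uniformly bounded in $C^{1,\alpha}$. Being Einstein, it is uniformly bounded in every $C^m$ in harmonic coordinates. Interior estimates for \eqref{adapted} then give $|\p_z^mG|\leq Cy^{-m}$. On each such ball $G$ is within $O(y^{1+\alpha})$ of an affine function. Interpolation gives \eqref{int}, and hence $G\in C^{1,\alpha-\e}$.

Finally let $v$ be harmonic and vanish continuously on the boundary. The barrier $y+\delta|x-x_1|^2$, with $\delta$ small, gives $v=O(y)$. If $v=O(y^\nu)$, then $\Delta(\chi v)=O(y^{\nu+1})$ for a cutoff $\chi(x)$. So $v=O(y^{\nu'})$ whenever $\nu'\leq\nu+1$ and $\nu'<n$. Iterating proves the last assertion. It also shows that every choice of adapted coordinates obeys the estimates above.
\end{proof}

\subsection{The Einstein Equation}

Equations \eqref{adapted} and \eqref{ein} say that
$$\bar\Delta y=\frac{na}y,\qquad \bar\Delta x^i=\frac{(n-1)b^i}y,\qquad
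\overline{Ric}=-(n-1)\frac{\bar\nabla^2y}{y}.$$
In the adapted chart,
$$\Delta=D^2-nD+y^2c^{kl}\p_k\p_l+aD^2+2b^ky\p_kD .$$
Put $S^\eta=y\bar\nabla^2z^\eta$ and $\p^\beta=G^{\beta\gamma}\p_\gamma$. Then
\begin{equation}\label{S}
(S^\eta)^{\beta\gamma}=\tfrac y2\big(\p^\beta G^{\gamma\eta}+\p^\gamma G^{\beta\eta}-\p^\eta G^{\beta\gamma}\big).
\end{equation}
The Bochner formula reads
$$\bar\Delta G^{\beta\gamma}=2y^{-2}\langle S^\beta,S^\gamma\rangle+\p^\beta\bar\Delta z^\gamma+\p^\gamma\bar\Delta z^\beta+2\overline{Ric}^{\beta\gamma}.$$
Substituting, and using $\Delta=y^2\bar\Delta-(n-1)y\p^0$, we obtain
\begin{align*}
\Delta a-2Da+2na&=2|S^0|^2+2aDa+2b^iy\p_ia-2na^2,\\
\Delta b^i+(n-1)b^i&=c^{ij}y\p_ja+2\langle S^0,S^i\rangle+b^iDa-(2n-1)ab^i,\\
\Delta c^{ij}&=2\langle S^i,S^j\rangle-2(n-1)b^ib^j .
\end{align*}

We call $a$, $b$ and $D^ky^m\p_x^mG$ with $1\leq k+m\leq2$ the \emph{basic quantities}. All of them except $y\p_xc$ and $y^2\p_x^2c$ are called \emph{small}. With
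$$L_{p,q}=(D-p)(D-q)+y^2c^{kl}\p_k\p_l,$$
the system becomes
\begin{align}
L_{2,n}\,a&=Q_a,\label{ea}\\
L_{1,n-1}\,b^i&=c^{ij}y\p_ja+Q_b^i,\label{eb}\\
L_{0,n}\,c^{ij}&=Q_c^{ij}.\label{ec}
\end{align}
Each $Q$ is a sum of terms $\Pi vw$, where $v,w$ are basic and $\Pi$ is a polynomial in $G$, $G^{-1}$ and basic quantities. By \eqref{S}, every term of $S^0$ has a small factor. So \emph{in $Q_a$ both $v$ and $w$ can be taken small.}

\subsection{The Weyl Tensor}

For $\bar g$-orthonormal vectors $e_1,e_2$, the conformal change formula gives
\begin{equation}\label{sec}
K(e_1,e_2)+1=y^2\bar K(e_1,e_2)+S^0(e_1,e_1)+S^0(e_2,e_2)-a .
\end{equation}
Thus $E$ is a polynomial in $G$, $G^{-1}$ and the basic quantities. If $a$ and $b$ vanish identically, then $\bar g=dy^2+\gamma_y$ with $\gamma_y=c^{-1}$, and this polynomial reduces to
\begin{equation}\label{ric}
c\,\Big(-\tfrac12D(D-2)\gamma_y+\tfrac14D\gamma_y\,c\,D\gamma_y\Big)\,c .
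\end{equation}
In general, therefore,
\begin{equation}\label{ER}
E=\tfrac12D(D-2)c+\mathcal R .
\end{equation}
Each term of $\mathcal R$ has the form $\Pi\,Dc\,Dc$ or $\Pi\,D^ky^m\p_x^mv$, where $v$ is $a$ or $b$. Here $\Pi$ is a polynomial in the basic quantities whose coefficients are smooth functions of $G$.

\section{The Boundary Conditions}

The Dirichlet data of \eqref{ea}--\eqref{ec} are the coefficient of $y^2$ in $a$, the coefficient of $y$ in $b$, and the boundary value $h^{-1}$ of $c$. We show that in a normalized chart the first two are constant.

\begin{lemm}\label{first}
We have $\p_yG=0$ on the boundary. Consequently $a$, $b$, $DG$, and all their derivatives with respect to $D$ and $y\p_x$, are $O(y^{1+\alpha-\e})$.
\end{lemm}

\begin{proof}
Let $a_1,b_1,c_1$ be the boundary values of $\p_ya,\p_yb,\p_yc$. The basic quantities are $O(y)$. By \eqref{int}, the terms of order $y$ in \eqref{ea} and \eqref{ec} give $(n-1)a_1=0$ and $(1-n)c_1=0$. The equation $\Delta x^i=0$ reads $\p_\beta(y^{1-n}\sqrt{\det\bar g}\,G^{\beta i})=0$. At $y=0$ it gives
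$$(2-n)\sqrt{\det h}\;b_1^i+\p_j(\sqrt{\det h}\,h^{ij})=0 .$$
The coordinates $x^i$ are $h$-harmonic, so $b_1=0$. The second assertion now follows from Lemma \ref{coord}.
\end{proof}

\begin{lemm}\label{second}
Let $R_h$ be the constant scalar curvature of $h$, and put
$$\tilde a=a+\frac{R_h}{(n-1)(n-2)}\,y^2 .$$
Then $y^{-2}(D-n)\tilde a\to0$ in the sense of distributions as $y\to0$.
\end{lemm}

\begin{proof}
By Lemma \ref{first}, a level set of $t$ has $g^+$-mean curvature
$$H=\operatorname{div}\frac{\nabla t}{|\nabla t|}=n+\tfrac12(D-n)a+o(y^2).$$
Its trace-free second fundamental form $\mathring A$ satisfies $|\mathring A|\leq C|S^0|=o(y)$. By the Gauss equation its scalar curvature is
$$-n(n-1)+\tfrac{n-1}nH^2-|\mathring A|^2=(n-1)(D-n)a+o(y^2).$$
This equals $y^2R(\gamma_y)$, where $\gamma_y$ is the metric induced by $\bar g$. Since $\gamma_y\to h$ in $C^1$, we have $R(\gamma_y)\to R_h$ as distributions. The lemma follows.
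\end{proof}

\subsection{The Non-local Term}

\begin{lemm}\label{gauge}
For two choices of adapted coordinates, the tensors $E$ and $E'$, viewed as functions of the respective coordinates, differ by $O(y^{n+\alpha-\e})$. If \eqref{FG} holds, then $T$ is related to $g^{(n)}$ as stated in Theorem \ref{main}(a).
\end{lemm}

\begin{proof}
By \eqref{sec}, \eqref{int} and Lemma \ref{first}, $|W|+|\nabla W|=O(y^{1+\alpha-\e})$. By Lemma \ref{coord}, the two coframes $(dt,y^{-1}dx)$ differ by $O(y^{n-1-\e})$. Points with the same coordinates are at $g^+$-distance $O(y^{n-1-\e})$. This proves the first assertion.

Suppose that \eqref{FG} holds. Solve \eqref{adapted} formally, and apply the barrier argument of Lemma \ref{coord} to the error. We find that $t+\log r$ and $x$ agree up to $O(r^{n-\e})$ with even polynomials in $r$ whose coefficients are locally determined by $h$. As above, we may use these polynomials to compute $E$ through order $n$. By \eqref{ric}, $g^{(n)}$ first enters at order $n$, with coefficient $-\frac12n(n-2)$. All other contributions through that order are locally determined by $h$, and for odd $n$ they are even in $y$.
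\end{proof}

\section{Proof of the Main Theorem}

We work in an adapted chart on $V\times(0,y_0)$, with $V\subset\mathbb R^n$ open and $y_0<1$.

\subsection{Dyadic Estimates}

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood--Paley projections in $x$; see \cite{BCD}. A distribution $f$ lies in $C_*^\sigma$ exactly when $\|P_\lambda(\chi f)\|_\infty\leq C\lambda^{-\sigma}$ for every cutoff $\chi$. Our cutoffs have the form $\chi_1(x)\chi_2(y)$, with $\chi_1\in C_c^\infty(V)$, $\chi_2\in C_c^\infty([0,y_0))$ and $\chi_2=1$ near $0$.

For $s>0$ and $\mu\geq0$, let $\K^s_\mu$ be the space of smooth functions $u$ on $V\times(0,y_0)$ such that, for all $\chi,l,N,\e$,
\begin{equation}\label{K}
\|P_\lambda D^l(\chi u)(\cdot,y)\|_\infty\leq C\,y^{-\e}\lambda^{-s}(\lambda y)^\mu(1+\lambda y)^{-N}.
\end{equation}
The index $s$ measures tangential regularity, and $\mu$ measures vanishing at the boundary. Factors $\lambda^\e$, $\log\lambda$ and $\log y$ can be absorbed in \eqref{K}. The spaces decrease in both indices and are preserved by $D$. Also
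$$y\p_x\K^s_\mu\subset\K^s_{\mu+1},\qquad y\K^s_\mu\subset\K^{s+1}_{\mu+1}.$$

\begin{lemm}\label{calc}
\begin{itemize}
\item[(1)] $\K^s_\mu\cdot\K^{s'}_{\mu'}\subset\K^{s''}_{\mu''}$, where
$$\mu''=\min(\mu+\mu',s+s'),\qquad s''=\min\big(s+\min(\mu',s'),\ s'+\min(\mu,s)\big).$$
\item[(2)] If $G\in\K^s_0$, then every smooth function of $G$ lies in $\K^s_0$.
\item[(3)] If $(D-q)u\in\K^s_\mu$ and $\mu\leq q$, then $u\in\K^s_\mu$.
\item[(4)] Suppose that $u\in\K^s_0$ and that, for some $N_0$ and all $\chi,\e$,
$$\|P_\lambda(\chi u)\|_\infty\leq Cy^{-\e}\lambda^{-\sigma}(\lambda y)^\mu(1+\lambda y)^{N_0}.$$
Then $u\in\K^\sigma_\mu$.
\item[(5)] Let $s>1$ and $1\leq\mu\leq2s$. Let $f\in\K_0^s$ and $v\in\K^s_\mu$ be already cut off, and let $f$ be Lipschitz up to $y=0$. Then
$$\|P_\lambda(fv)-f(\cdot,0)P_\lambda v\|_\infty\leq Cy^{-\e}\lambda^{-s-1}(\lambda y)^\mu(1+\lambda y)^{-N}.$$
\end{itemize}
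\end{lemm}

\begin{proof}
(1) Use the Leibniz rule for $D$ and Bony's decomposition. The frequencies $\lambda'\lesssim\lambda$ of the first factor contribute at most
$$y^{-\e}\sum_{\lambda'\lesssim\lambda}\lambda'^{-s}(\lambda'y)^\mu\leq Cy^{-\e}\lambda^{-\min(\mu,s)}(\lambda y)^\mu\log(2\lambda).$$
This bounds the low--high terms, and the high--low terms are symmetric. The high--high terms are bounded by
$$y^{-\e}\sum_{\lambda'\gtrsim\lambda}\lambda'^{-s-s'}(\lambda'y)^{\mu+\mu'}(1+\lambda'y)^{-N}
\leq Cy^{-2\e}\lambda^{-s-s'}(\lambda y)^{\mu''}(1+\lambda y)^{-N'},$$
where $N'\to\infty$ with $N$.

(2) For $\mu=0$, \eqref{K} is equivalent to $\|D^l(\chi u)\|_{C_*^\sigma}\leq Cy^{s-\sigma-\e}$ for all $\sigma\geq s$. Since $G$ is bounded, the assertion follows from Moser's composition estimate, the chain rule and (1).

(3) Apply $P_\lambda$ to
$$\chi u(y)=-\int_y^1(y/y')^q\,(D-q)(\chi u)(y')\,\frac{dy'}{y'} .$$

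(4) Interpolate, on the interval $[y/2,2y]$, between the assumed bound and \eqref{K} with $\mu=0$ and very large $l$ and $N$. The latter bound can be given an arbitrarily small weight.

(5) We may assume that $\lambda$ is large. Let $f'$ be the sum of the $P_{\lambda'}f$ with $\lambda'\leq\lambda/16$. The function $P_\lambda((f-f')v)$ consists of high--low and high--high terms, which have the required bound by the proof of (1). In $P_\lambda(f'v)$ only frequencies of $v$ comparable to $\lambda$ matter. Now use
$$|f'(x',y)-f(x,0)|\leq C(\lambda^{-1}+|x-x'|+y)$$
and the decay of the kernel of $P_\lambda$.
\end{proof}

The next lemma turns a gain in the supremum norm into a gain for the coefficients of an expansion.

\begin{lemm}\label{ode}
Let $P\neq0$ be a polynomial whose roots are non-negative integers, and let $\kappa>0$ be a non-integer. Let $e$ be a smooth function on $(0,1]$, and write $D=r\p_r$. Suppose that $|D^le(1)|\leq A$ for $l<\deg P$ and that $|P(D)e|\leq Ar^\kappa$. Then
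$$e=\sum_{j<\kappa}\ \sum_{l<\deg P}e_{jl}\,r^j(\log r)^l+O(Ar^\kappa),\qquad|e_{jl}|\leq CA .$$
If also $|e|\leq\eta A$ with $0<\eta<1$, then $|e_{jl}|\leq CA\eta^{1-j/\kappa}(1+|\log\eta|)^C$.
\end{lemm}

\begin{proof}
The first assertion follows from variation of constants. For the second, put $r_0=\eta^{1/\kappa}$. The finite sum is $O(\eta A)$ on $[r_0/2,r_0]$. Rescale this interval to $[1/2,1]$ and use the equivalence of norms on a finite-dimensional space.
\end{proof}

\subsection{Tangential Regularity of the Metric}

For $s\geq1+\alpha$, consider the property
$$(P_s)\qquad\qquad a,\ b,\ DG\in\K^s_{1+\alpha}.$$
Lemma \ref{first} gives $(P_{1+\alpha})$. Assume $(P_s)$. By Lemma \ref{calc}(3) and (2), $G$ and $G^{-1}$ lie in $\K^s_0$. The basic quantities lie in $\K^s_1$, and the small ones lie in $\K^s_{1+\alpha}$. Hence Lemma \ref{calc}(1) gives
\begin{equation}\label{Q}
Q_a\in\K^{s+1}_{2+\alpha},\qquad Q_b,\,Q_c\in\K_2^{s+1}.
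\end{equation}
Given a cutoff $\chi$, choose a cutoff $0\le\chi'\le1$ equal to $1$ on its support. Put $\tilde h^{kl}=\chi'h^{kl}+(1-\chi')\delta^{kl}$. This matrix is Lipschitz and uniformly positive on $\mathbb R^n$.

\begin{lemm}\label{lin}
Assume $(P_s)$. Let $p\in\{0,1,2\}$ and $q\geq p+1$. Suppose that $u\in\K^s_p$ and $L_{p,q}u\in\K^{s+1}_{p+\alpha}$. Then $u_\lambda=P_\lambda(\chi u)$ satisfies
\begin{equation}\label{para}
\big|(D-p)(D-q)u_\lambda+y^2\tilde h^{kl}\p_k\p_lu_\lambda\big|\leq Cy^{-\e}\lambda^{-s-1}(\lambda y)^{p+\alpha}(1+\lambda y)^{-N}.
\end{equation}
If $y^{-p}u_\lambda$ converges uniformly to $w_\lambda$ as $y\to0$, then
\begin{equation}\label{max}
|u_\lambda|\leq y^p\|w_\lambda\|_\infty+Cy^{-\e}\lambda^{-s-1}(\lambda y)^{p+\alpha}.
\end{equation}
\end{lemm}

\begin{proof}
Near $y=0$, the commutator $[L_{p,q},\chi]u$ consists of the terms $c\,\p\chi\,y^2\p u$ and $c\,\p^2\chi\,y^2u$. These lie in $\K^{s+1}_{p+\alpha}$. Now apply Lemma \ref{calc}(5) with
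$$f=\chi'(c^{kl}-\delta^{kl}),\qquad v=y^2\p_k\p_l(\chi u),\qquad\mu=\max(2,p+\alpha).$$
This gives \eqref{para}.

The function $w=y^{-p}u_\lambda$ is continuous on the closed half-space and tends to zero at infinity. With $m=q-p\geq1$, it satisfies
$$|D(D-m)w+y^2\tilde h^{kl}\p_k\p_lw|\leq C\lambda^{p-s-1+\e}(\lambda y)^{\alpha-\e}.$$
This operator maps $(\lambda y)^{\alpha-\e}$ to a fixed negative multiple of itself. The maximum principle gives \eqref{max}.
\end{proof}

\begin{prop}\label{dir}
Let $s\geq1+\alpha$, and suppose that $h\in C_*^{s-\e}(V)$ for every $\e>0$. Then $(P_s)$ holds. Moreover $a,b\in\K^{s+1}_{1+\alpha}$ and $\mathcal R\in\K^{s+1}_1$.
\end{prop}

\begin{proof}
First assume $(P_s)$. The function $\tilde a$ of Lemma \ref{second} also solves \eqref{ea}, so $(D-n)(D-2)\tilde a\in\K^s_{2+\alpha}$. By Lemma \ref{calc}(3), $(D-2)\tilde a\in\K^s_{2+\alpha}$ and $\tilde a\in\K^s_2$. Hence $y^{-2}P_\lambda(\chi\tilde a)$ converges uniformly as $y\to0$. The limit is zero by Lemma \ref{second}, because
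$$(n-2)\tilde a=(D-2)\tilde a-(D-n)\tilde a .$$
Now \eqref{Q}, \eqref{max} and Lemma \ref{calc}(4) give $\tilde a\in\K^{s+1}_{2+\alpha}$. So $a\in\K^{s+1}_2$.

It follows that the right side of \eqref{eb} lies in $\K^{s+1}_2$. Since $y^{-1}b\to0$, the same argument gives $b\in\K^{s+1}_{1+\alpha}$. The form of $\mathcal R$ and Lemma \ref{calc}(1) then give $\mathcal R\in\K_1^{s+1}$.

Next suppose in addition that $h\in C_*^{\sigma-\e}$ for all $\e$, where $s\le\sigma\leq s+1$. Applying \eqref{max} and Lemma \ref{calc}(4) to \eqref{ec} gives $c\in\K_0^\sigma$. Then
$$(D-n)Dc=Q_c-y^2c^{kl}\p_k\p_lc\in\K^\sigma_2,$$
and so $Dc\in\K_2^\sigma$. Thus $(P_\sigma)$ holds. The proposition follows in finitely many steps from $(P_{1+\alpha})$.
\end{proof}

\subsection{Existence of the Expansion}

Fix $s$ such that $(P_s)$ holds. We call $u\in\K_0^s$ \emph{expandable to order $k$} if $P(D)u\in\K^s_k$ for some polynomial $P\ne0$ whose roots are non-negative integers.

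\begin{prop}\label{exp}
$G$, $G^{-1}$, $E$ and $\mathcal R$ are expandable to order $2s$.
\end{prop}

\begin{proof}
Expandability to a given order is preserved by sums and by $D$. The operator $y\p_x$ raises the order by one.

For products, let $P_1(D)u\in\K^s_k$ and $P_2(D)v\in\K^s_{k'}$. Let $P$ be the characteristic polynomial of multiplication by $X+Y$ on $\mathbb R[X,Y]/(P_1(X),P_2(Y))$. Its roots are non-negative integers, and $P(X+Y)$ lies in the ideal $(P_1(X),P_2(Y))$. So $P(D)(uv)$ is a sum of terms $D^iP_1(D)u\,D^jv$ and $D^iu\,D^jP_2(D)v$. By Lemma \ref{calc}(1), if $u\in\K^s_\mu$ and $v\in\K^s_{\mu'}$, then
$$uv\text{ is expandable to order }\min(k+\mu',\,k'+\mu,\,2s).$$

Both $G$ and $G^{-1}$ are expandable to order $1$, because $DG\in\K^s_1$. Suppose that they are expandable to order $k$. The basic quantities lie in $\K_1^s$. So by the rules above, every term of \eqref{ea}--\eqref{ec} other than the indicial term $(D-p)(D-q)u$ is expandable to order $k_1=\min(k+1,2s)$. Hence $G$ is expandable to order $k_1$. So is $G^{-1}$, since $DG^{-1}=-G^{-1}(DG)G^{-1}$. Induction proves the claim for $G$ and $G^{-1}$. The claim for $E$ and $\mathcal R$ follows, as they are polynomials in these and the basic quantities.
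\end{proof}

Let $u$ be expandable to a non-integer order $\kappa$. Apply Lemma \ref{ode} in the variable $r=\lambda y$, with $A=C\lambda^{-s+\e}$. We obtain
\begin{equation}\label{dyexp}
P_\lambda(\chi u)=\sum_{j<\kappa}\sum_{l}y^j(\log y)^lu_{jl,\lambda}+O\big(\lambda^{-s+\e}(\lambda y)^{\kappa-\e}\big),
\qquad\|u_{jl,\lambda}\|_\infty\leq C\lambda^{j-s+\e}.
\end{equation}
This also holds for $\lambda y\geq1$, where every term is bounded by the error. Summing over $\lambda$, we see that $u$ has an expansion with coefficients $u_{jl}\in C_*^{s-j-\e}$ and remainder $O(y^{\kappa-\e})$ in $C_*^{s-\kappa}$. The same holds for $Du$, so the expansion can be differentiated term by term.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Since $s>n/2$, we can choose $n<\kappa<\min(2s,n+1)$. Propositions \ref{dir} and \ref{exp} give the expansion of $E$. The remaining assertions are Lemma \ref{gauge}, which also shows that the local definitions of $T$ agree on overlaps.
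\end{proof}

\subsection{Ellipticity of the Dirichlet-to-Neumann Map}

Let $k(r)$ be the multiple of the Bessel function $r^{n/2}K_{n/2}(r)$ with $k(0)=1$. It solves $D(D-n)k=r^2k$ and decays exponentially. Below order $n$ its expansion at $0$ contains only even powers. Its term of order $n$ is
$$\gamma_nr^n\quad(n\text{ odd}),\qquad r^n(\gamma_n\log r+\gamma_n')\quad(n\text{ even}),$$
with $\gamma_n\neq0$. For $n=3$ we have $k=(1+r)e^{-r}$ and $\gamma_3=1/3$.

Put $|\xi|_x^2=\tilde h^{kl}(x)\xi_k\xi_l$. Let $m(x,\xi)$ be the coefficient of $y^n$ in
$-\frac1{n(n-2)}D(D-2)k(y|\xi|_x)$. Thus, for a constant $\gamma_n''$,
$$m(x,\xi)=\begin{cases}-\gamma_n|\xi|_x^n,&n\text{ odd},\\
-|\xi|_x^n(\gamma_n\log|\xi|_x+\gamma_n''),&n\text{ even}.\end{cases}$$
We write $m(x_0,\p)$ for the Fourier multiplier obtained by freezing $x=x_0$.

\begin{prop}\label{neu}
Let $n<\kappa<\min(2s,n+1)$ and $0<\theta<1-n/\kappa$. Suppose that $h\in C_*^{s-\e}(V)$ for every $\e>0$, and put $u_\lambda=P_\lambda(\chi h^{-1})$. Then, uniformly for $x_0\in\mathbb R^n$ and $\lambda\geq2$,
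\begin{equation}\label{DN}
P_\lambda(\chi T)(x_0)=\big(m(x_0,\p)u_\lambda\big)(x_0)+O(\lambda^{n-s-\theta}).
\end{equation}
\end{prop}

\begin{proof}
We may assume $s\geq1+\alpha$, since $h\in C^{1,\alpha}$. Put
$$c_\lambda=P_\lambda(\chi c),\qquad e=c_\lambda-k(y|\p|_{x_0})u_\lambda .$$
The function $e$ is continuous on the closed half-space. It vanishes at $y=0$ and tends to zero at infinity. Let $r=\lambda y$, and let $X$ be $\lambda(x-x_0)$ written in an orthonormal basis for the frozen metric. The operator
$$L_0=D(D-n)+r^2\Delta_X$$
annihilates $k(y|\p|_{x_0})u_\lambda$. Use \eqref{para}, the bound $|\tilde h(x)-\tilde h(x_0)|\leq C|X|/\lambda$, and $y^2\p_x^2c\in\K_2^s$. With $\delta=\alpha/2$ we get
$$|L_0e|\leq C\lambda^{-s-1+\e}r^\delta(1+|X|).$$
On the other hand,
$$L_0\big(r^\delta(1+|X|^2)+Br^{2+\delta}\big)=-\delta(n-\delta)r^\delta(1+|X|^2)+\big(2n-B(2+\delta)(n-2-\delta)\big)r^{2+\delta}.$$
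The last coefficient is negative for large $B$, because $n\geq3$. The maximum principle therefore gives
$$|e(x_0,y)|\leq C\lambda^{-s-1+\e}\qquad(r\leq1).$$

As a function of $r$, $e(x_0,\cdot)$ satisfies the hypotheses of Lemma \ref{ode} with exponent $\kappa-\e$ and $A=C\lambda^{-s+\e}$. For $c_\lambda$ this is Proposition \ref{exp}. For the other term it follows from the expansion of $k$ and the bound $\|u_\lambda\|_\infty\leq C\lambda^{-s+\e}$. We have just shown that we may take $\eta=\lambda^{-1}$ in that lemma. Hence all the coefficients of $y^n(\log y)^l$ in $e(x_0,\cdot)$ are $O(\lambda^{n-s-\theta})$.

The same conclusion holds for $P_\lambda(\chi\mathcal R)$, since $\mathcal R$ is expandable and lies in $\K_1^{s+1}$. Taking the coefficient of $y^n$ in \eqref{ER} gives \eqref{DN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Put $\ell(\lambda)=1$ for odd $n$ and $\ell(\lambda)=\log\lambda$ for even $n$. Under the hypothesis of (c), apply \eqref{DN} with $s=\sigma$. It gives $\|P_\lambda(\chi T)\|_\infty\leq C\ell(\lambda)\lambda^{n-\sigma}$, which proves (c).

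For (b), put $F(x)=(m(x,\p)u_\lambda)(x)$. Since $\tilde h$ is Lipschitz,
$$|m(x_0,\p)u_\lambda(x)-F(x)|\leq C|x-x_0|\,\ell(\lambda)\lambda^n\|u_\lambda\|_\infty .$$
For large $\lambda$, the multiplier $m(x_0,\xi)^{-1}$, cut off to $|\xi|\sim\lambda$, has kernel bounded by $C\ell(\lambda)^{-1}(1+\lambda|x|)^{-n-2}$. Apply it to $m(x_0,\p)u_\lambda$ and evaluate at $x_0$. This gives
$$\|u_\lambda\|_\infty\leq C\ell(\lambda)^{-1}\lambda^{-n}\|F\|_\infty+C\lambda^{-1}\|u_\lambda\|_\infty .$$
Absorbing the last term and using \eqref{DN}, we obtain for large $\lambda$
\begin{equation}\label{inv}
\|P_\lambda(\chi h^{-1})\|_\infty\leq C\ell(\lambda)^{-1}\lambda^{-n}\|P_\lambda(\chi T)\|_\infty+C\lambda^{-s-\theta}.
\end{equation}

Now let $s$ be the supremum of the exponents $s'$ with $h\in C_*^{s'}(V)$. If $s=\infty$ there is nothing to prove. Otherwise \eqref{inv} holds for this $s$, and it shows that $h\in C_*^{\min(\sigma,s+\theta)}(V)$. By the definition of $s$, the minimum must be $\sigma$.
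\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $s>3/2$ be the same supremum, which we may assume finite. Let $\varepsilon$ denote the volume form of $h$. Since $R_h$ is constant, $Y^{ij}=\varepsilon^{ik}{}_l\nabla^h_kRic_h^{lj}$. In harmonic coordinates this becomes
$$Y^{ij}=\tfrac12\varepsilon^{ik}{}_l\,h^{pq}\p_k\p_p\p_qh^{lj}+F_1(h)\,\p h\,\p^2h+F_2(h)(\p h)^3,$$
with smooth $F_1,F_2$. All the products are defined because $2s>3$, and the last two terms lie in $C_*^{s-2-\e}$.

For $f\in C_*^{s-\e}$ and $v\in C_*^{s-3-\e}$ with compact support, the decomposition used in Lemma \ref{calc}(5) gives $P_\lambda(fv)-fP_\lambda v=O(\lambda^{2-s+\e})$. Hence \eqref{DN} holds for $3T+2\tau Y$ in place of $T$, with the matrix symbol
$$-|\xi|_x^2\big(|\xi|_x+\tau\,\mathrm i\,\xi\times\big)$$
acting on the first index. The operator $\mathrm i\,\xi\times$ has eigenvalues $0$ and $\pm|\xi|_x$. So this symbol is invertible when $\tau\neq\pm1$, and the proof of Theorem \ref{main}(b) applies unchanged.
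\end{proof}

\subsection{Smoothness and Analyticity of the Compactification}

\begin{proof}[Proof of Theorem \ref{analytic}]
By Theorem \ref{main}(b), $h$ is smooth, so $(P_s)$ holds for every $s$. By \eqref{dyexp}, $G$ has a complete expansion in terms $y^j(\log y)^l$ with smooth coefficients, and this expansion can be differentiated. We call $j$ the order of such a term. By Lemma \ref{first}, every small quantity has order at least $2$. So $y\p_xc$ is the only basic quantity that can have order $1$.

We claim the following. Suppose that $a$ and $c$ are changed by terms of order at least $j\geq2$, and $b$ by terms of order at least $\max(j-1,2)$. Then the non-indicial terms of \eqref{ea} and \eqref{ec} change at order at least $j+1$, and those of \eqref{eb} change at order at least $j$.

This is immediate from the form of the equations, except for the effect of $b$ on $Q_a$ and $Q_c$. In $Q_a$ the other factor is small. In $Q_c$ only $\langle S^i,S^k\rangle$ needs attention. By \eqref{S}, only the purely tangential components of $S^i$ can have order $1$, and they contain $b$ only through $b\,Dc$. They are paired with the other components only through off-diagonal entries of $G^{-1}$, which are $O(b)$. So a change in $b$ is always multiplied by a quantity of order at least $2$. This proves the claim.

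Call a term \emph{regular} if it has no logarithm and its order is even, for $a$ and $c$, or odd, for $b$. The system is invariant under $(y,b)\mapsto(-y,-b)$, so regular terms produce only regular terms. Let $j$ be the least integer such that $a$ or $c$ has an irregular term of order $j$, or $b$ has one of order $j-1$. By the claim, these terms are annihilated by $(D-2)(D-n)$, $D(D-n)$ and $(D-1)(D-n+1)$ respectively. The roots are simple and the smaller ones give regular terms. Hence $j=n$, and there are no logarithms through this order.

Now repeat the argument with ``logarithmic'' in place of ``irregular''. There are no further roots, so there are no logarithms at all. Thus $G$ is smooth up to $y=0$.

Suppose now that $T=0$. Put $g^+$ in the normal form \eqref{FG}, with $g_r$ smooth. By Lemma \ref{gauge}, $g^{(n)}=0$, so the Taylor series of $g_r$ is even \cite{FG12}. Therefore $\hat g=dr^2+g_{|r|}$ is smooth across $r=0$. It is conformally Einstein for $r\neq0$, so its obstruction tensor in the even dimension $n+1$ vanishes \cite{GH}.

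On a small ball invariant under $r\mapsto-r$, make $\hat g$ scalar-flat by an even conformal factor. Then choose harmonic coordinates, one odd and the others even. In this gauge, by the form of the obstruction tensor in \cite{GH}, its vanishing is an analytic elliptic system whose principal part is $\Delta_{\hat g}^{(n+1)/2}\hat g_{\beta\gamma}$. By Morrey's theorem \cite{Mo}, $\hat g$ is analytic. The boundary is a coordinate hyperplane.

Finally, write $g^+=\hat\rho^{-2}\hat g$, with $\hat\rho$ smooth and odd. The trace-free part of $(n-1)\hat\nabla^2\hat\rho+\hat\rho\,\widehat{Ric}$ vanishes. This is an overdetermined elliptic linear equation with analytic coefficients, so $\hat\rho$ is analytic too.
\end{proof}

\end{document}
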